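\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\dist}{{\rm dist}}

\title{Bounded domains whose Rellich constant exceeds 9/16}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We ask how large the best constant in the Rellich inequality with distance to the boundary can be. It equals $9/16$ on convex domains and is at most $9/16$ whenever the boundary has a smooth piece. For every $n\geq 3$ we construct a bounded domain in $\R^n$ on which it is strictly larger. Hence the fourth order version of Davies' conjecture on the Hardy constant fails in these dimensions. The construction rests on a sharp Rellich inequality with two poles in $\R^3$. We also show that the Rellich constant of a bounded domain never exceeds $1$.
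\end{abstract}

\parskip=5pt

\section{Introduction}

Given a domain $\Omega\subsetneq\R^n$, write $d_{\Omega}$ for the distance to $\partial\Omega$. The Rellich constant $R(\Omega)$ is the largest number such that
\begin{equation}\label{rellich}
\int_{\Omega}|\Delta u|^2dx\geq R(\Omega)\int_{\Omega}\frac{u^2}{d_{\Omega}^4}\,dx\, ,\quad\mbox{for all } u\in C^{\infty}_c(\Omega).
\end{equation}
It is the fourth order counterpart of the Hardy constant $H(\Omega)$, the largest number such that $\int_{\Omega}|\nabla u|^2dx\geq H(\Omega)\int_{\Omega}u^2d_{\Omega}^{-2}dx$ for the same functions $u$. If $\Omega$ is convex then $H(\Omega)=1/4$ and, by a theorem of Owen \cite{owen}, $R(\Omega)=9/16$. A blow-up argument shows that these two values are upper bounds as soon as $\Omega$ is of class $C^1$ near one boundary point.

Davies \cite{davies} conjectured that irregularity of the boundary cannot raise the Hardy constant of a bounded domain above $1/4$; see also \cite[Problem 2]{review}. This is now known to be true. Yessirkegenov \cite{yess} has given a direct proof, has observed that the bound is implicit in earlier spectral stability estimates, and has shown that for $n=2,3$ it holds on every proper domain. He has also shown that its $L^p$ analogue fails for $p$ close to one.

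Much less is known about $R(\Omega)$. Improvements of (\ref{rellich}) on convex domains are obtained in \cite{BT}. Avkhadiev has proved that a planar domain has positive Rellich constant exactly when its boundary is uniformly perfect, and has found non-convex domains with $R(\Omega)=9/16$, see \cite{avk1,avk2,avk3}. The constant of $\R^n\setminus\{0\}$ goes back to Rellich \cite{rellich}, see also \cite{CM}. It vanishes for $n=2,4$, equals $9/16$ for $n=3$, and is larger for $n\geq5$, where a point is removable for $W^{2,2}$. Thus in $\R^3$ the half-space and the punctured space share the value $9/16$, just as they share the Hardy constant $1/4$. It is natural to ask Davies' question for (\ref{rellich}):
\begin{center}
{\em is it true that $R(\Omega)\leq 9/16$ for every bounded domain $\Omega$?}
\end{center}
As far as we know, this has not been decided in any dimension $n\geq2$.

Here we show that the answer is negative in every dimension $n\geq3$. In Theorems \ref{thm:three} and \ref{thm:all} we find an absolute constant $\varepsilon_0>0$ and bounded domains $\Omega_n\subset\R^n$, $n\geq3$, with
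\[
R(\Omega_n)\geq\frac{9}{16}+\varepsilon_0 .
\]
In the opposite direction, Proposition \ref{prop:upper} gives $\sqrt{R(\Omega)}+H(\Omega)\leq1$ for every bounded domain, with equality for convex ones. The question above remains open for $n=2$.

The main step is Theorem \ref{thm:two}. It states that (\ref{rellich}) holds with the constant $9/16$, and with a positive remainder, in the complement of {\em two} points of $\R^3$. No such remainder exists for one point, so that splitting a pole in two produces a gain. Repeated splitting leads to a Cantor set and to a gain at every scale. To obtain a bounded domain we remove from a cube a family of such Cantor sets which screens its faces. Multipolar Rellich inequalities with other weights, or with lower order terms, are studied in \cite{GL,JST}. Our argument needs the exact weight $d_{\Omega}^{-4}$ and the exact constant.

Section 2 contains the notation, the general upper bound and some facts about a single pole. The inequality with two poles is proved in Section 3. In Section 4 we construct the domains.

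\section{Preliminaries}

All functions are real valued. The letters $c,C$ stand for positive constants, not necessarily the same at each occurrence; they are absolute unless a dependence is indicated. We shall use that $\int|\Delta u|^2dx=\int|\nabla^2u|^2dx$ for $u\in C^{\infty}_c(\R^n)$.

We begin with an upper bound which needs no regularity. The second half of its proof is the classical argument for the essential self-adjointness of Schr\"odinger operators, cf.\ \cite{NN}. For related links between Hardy inequalities, Rellich inequalities and self-adjointness see \cite{rob}.

\begin{prop}\label{prop:upper}
Let $\Omega\subsetneq\R^n$ be a domain. If $\Omega$ is bounded, or if $n\leq3$, then
\[
\sqrt{R(\Omega)}+H(\Omega)\leq1 .
\]
\end{prop}
{\em Proof.} Write $d=d_{\Omega}$. Fix $0\leq\lambda<\sqrt{R(\Omega)}$, or $\lambda=0$ if $R(\Omega)=0$. Since $\|\Delta u\|_2\leq\|(1-\Delta)u\|_2$, inequality (\ref{rellich}) shows that the operators
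\[
A_{\tau}=1-\Delta+\tau d^{-2}:\ W^{2,2}_0(\Omega)\to L^2(\Omega),\qquad 0\leq\tau\leq\lambda,
\]
are bounded and uniformly bounded from below. The equation $(1-\Delta)h=0$ has a nonzero solution in $L^2(\Omega)$: take $e^{x_1}$ if $\Omega$ is bounded, and the decaying fundamental solution with pole on $\partial\Omega$ if $n\leq3$. Hence $A_0$ is not onto. By the method of continuity \cite[Theorem 5.2]{GT}, neither is $A_{\lambda}$. Its range is closed, so there is a nonzero $h\in L^2(\Omega)$ with $(1-\Delta+\lambda d^{-2})h=0$ in the sense of distributions. In particular $h\in W^{2,2}_{loc}(\Omega)$.

Let $\phi=\min\{(d-\varepsilon)_+,(\varepsilon^{-1}-|x|)_+\}$. Testing the equation with $\phi^2h$ gives
\[
\int_{\Omega}\big(|\nabla(\phi h)|^2+(1+\lambda d^{-2})\phi^2h^2\big)dx=\int_{\Omega}|\nabla\phi|^2h^2dx\leq\int_{\Omega}h^2dx .
\]
The left-hand side is at least $(H(\Omega)+\lambda)\int_{\Omega}\phi^2d^{-2}h^2dx$. As $\varepsilon\to0$ we have $\phi\uparrow d$, and therefore $H(\Omega)+\lambda\leq1$. \hfill$\Box$

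From now on, and up to Theorem \ref{thm:three}, we work in $\R^3$. For a positive function $\delta$ we set
\[
Q_{\delta}[u]=\int\Big(|\Delta u|^2-\frac{9}{16}\frac{u^2}{\delta^4}\Big)dx,\qquad
N_{\delta}[u]=|\Delta u|^2+\frac{|\nabla u|^2}{\delta^2}+\frac{u^2}{\delta^4},
\]
and we write $X(t)=(1+|\log t|)^{-1}$ for $t>0$.

We recall the usual separation of variables, cf.\ \cite{rellich,CM}. Let $r=|x|=e^s$ and $u=r^{1/2}v(s)\Phi(x/r)$, where $\Phi$ is a spherical harmonic of degree $j$ with unit $L^2$ norm. Put $\mu=j(j+1)$ and $\gamma=\frac34-\mu$. Then $\Delta u=r^{-3/2}(v''+2v'+\gamma v)\Phi$ and
\begin{equation}\label{mode}
\begin{split}
(v''+2v'+\gamma v)^2-\tfrac{9}{16}v^2={}&v''^2+(\tfrac52+2\mu)v'^2+\mu(\mu-\tfrac32)v^2\\
&+\big(2v'^2+2\gamma vv'+2\gamma v^2\big)' .
\end{split}
\end{equation}

\begin{lem}\label{lem:one}
Let $u\in C^{\infty}_c(\R^3\setminus\{0\})$.
\begin{itemize}
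\item[{\rm (i)}] If $u$ has mean zero on every sphere centred at $0$, then
\[
\int|\Delta u|^2dx\geq\frac{25}{16}\int\frac{u^2}{r^4}\,dx .
\]
\item[{\rm (ii)}] Let $\rho>0$. Assume that either $A=\{r<\rho\}$ and $u=0$ on $\partial A$, or $A=\{r>\rho\}$ and ${\rm supp}\,u\subset A$. Then
\[
\int_A\Big(|\Delta u|^2-\frac{9}{16}\frac{u^2}{r^4}\Big)dx\geq c\int_AX^2(r/\rho)N_r[u]\,dx .
\]
\end{itemize}
\end{lem}
{\em Proof.} All the forms are diagonal in spherical harmonics, so we may use (\ref{mode}). For $j\geq1$ we have $\mu(\mu-\frac32)\geq\mu^2/4\geq1$, which gives (i). In (ii) we may take $\rho=1$. The boundary term is $2v'(0)^2$ in the first case and zero in the second. The integral on the right-hand side is at most
\[
C\int(1+|s|)^{-2}\big(v''^2+v'^2+(1+\mu^2)v^2\big)ds .
\]
Since $v(0)=0$, we conclude by the inequality $\int v^2s^{-2}ds\leq4\int v'^2ds$ on a half-line. \hfill$\Box$

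Inequalities will be glued together by the IMS localization method, which is used for multipolar Hardy inequalities in \cite{BDE}. If $\chi_i$ is a locally finite family of smooth functions with $\sum_i\chi_i^2=1$, then $\sum_i|\nabla(\chi_iu)|^2\geq|\nabla u|^2$ and
\begin{equation}\label{ims}
\sum_i|\Delta(\chi_iu)|^2=|\Delta u|^2-2u\Delta u\sum_i|\nabla\chi_i|^2+\sum_i(2\nabla\chi_i\cdot\nabla u+u\Delta\chi_i)^2 .
\end{equation}

\section{The Rellich inequality with two poles}

Throughout this section
\[
a_{\pm}=(0,0,\pm1),\qquad r_{\pm}=|x-a_{\pm}|,\qquad\delta=\min\{r_+,r_-\},\qquad\Omega_*=\R^3\setminus\{a_+,a_-\}.
\]
A function is called axial if it is invariant under rotations about the $x_3$-axis. The words even and odd refer to the variable $x_3$.

\begin{lem}\label{lem:even}
For every compact set $S\subset\Omega_*$ there exists $c_S>0$ such that
\begin{equation}\label{local}
Q_{\delta}[u]\geq c_S\int_Su^2dx
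\end{equation}
for all even axial functions $u\in C^{\infty}_c(\Omega_*)$.
\end{lem}
{\em Proof.} We add exact derivatives to the integrand so that the contribution of each level set of $\delta$ becomes nonnegative.

Step 1. In the half-space $x_3>0$ we use spherical coordinates centred at $a_+$, with $r=r_+=e^s$ and $t=\cos\theta=(x_3-1)/r$. Put $\kappa=e^{-s}$. The half-space is described by $t\in I_s$, where $I_s=\,]-1,1[$ for $s\leq0$ and $I_s=\,]-\kappa,1[$ for $s>0$. We write
\[
u=r^{1/2}v(s,t),\quad y=v_s,\quad p=y+\tfrac12v,\quad f=v_{\theta},\quad F=f\sin\theta=-(1-t^2)v_t .
\]
Then $Q_{\delta}[u]=4\pi\int_{\R}\int_{I_s}(r^3|\nabla^2u|^2-\frac9{16}v^2)\,dt\,ds$, and
\[
r^3|\nabla^2u|^2=(y_s-\tfrac14v)^2+2(f_s-\tfrac12f)^2+(f_{\theta}+p)^2+(f\cot\theta+p)^2 .
\]
The last two squares add up to $F_t^2+t(f^2)_t-2pF_t+2p^2$. Moreover $f_s^2=(1-t^2)y_t^2$, $ff_s=-Fy_t$ and $v_tF=-f^2$. Hence, for any Lipschitz function $\beta=\beta(s)$,
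\begin{equation}\label{pointwise}
r^3|\nabla^2u|^2-\tfrac9{16}v^2=y_s^2+q+\big(v^2-\tfrac12vy-(1-\beta)f^2\big)_s+(tf^2-vF)_t\, ,
\end{equation}
where, with $\nu=\frac32+\beta'$,
\[
q=2(1-t^2)y_t^2+2\beta Fy_t+F_t^2-2yF_t+\frac52y^2-\frac{\nu F^2}{1-t^2}.
\]
We choose
\[
\beta=\tfrac14\quad\mbox{for }s\leq0,\qquad\beta=\tfrac32\kappa-\tfrac54\quad\mbox{for }s>0 .
\]

For $s>0$ let $V,Y,E$ be the values of $v,y,F$ at $t=-\kappa$. Since $u$ is even, $\partial_3u=r^{-1/2}(tp-F)$ vanishes there, that is
\begin{equation}\label{bc}
E=-\kappa(Y+\tfrac12V).
\end{equation}
By (\ref{bc}), the integral of the last two terms in (\ref{pointwise}) equals
\[
\int_0^{\infty}\Big(\kappa\big(\tfrac12V^2-\tfrac32VY\big)+\frac{\beta\kappa}{1-\kappa^2}E^2\Big)ds .
\]
We also have $V'=Y-\kappa E/(1-\kappa^2)$, so (\ref{bc}) gives
\[
\big(\kappa(1-\kappa^2)V^2\big)'=\kappa\big((4\kappa^2-1)V^2+2VY\big).
\]
This function has integral zero over $]0,\infty[$. Adding $3/8$ times it and discarding $y_s^2$, we obtain
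\begin{equation}\label{split}
\frac{Q_{\delta}[u]}{4\pi}\geq\int_{-\infty}^0\int_{I_s}q\,dt\,ds+\int_0^{\infty}\Big(\int_{I_s}q\,dt+b\Big)ds ,
\end{equation}
where, again by (\ref{bc}),
\begin{eqnarray}
b&=&\kappa\Big(\big(\tfrac18+\tfrac32\kappa^2\big)V^2-\tfrac34VY\Big)+\frac{\beta\kappa}{1-\kappa^2}E^2\nonumber\\
&=&2EY+\frac{\kappa(1+3\kappa^2)}{2}V^2+\frac74VE+\Big(\frac2{\kappa}+\frac{\beta\kappa}{1-\kappa^2}\Big)E^2.\label{b}
\end{eqnarray}

Step 2. Let $s<0$. Expand $v$ and $y$ in normalized Legendre polynomials, with coefficients $v_j$ and $y_j$. With $\mu=j(j+1)$ we find
\[
\int_{-1}^1q\,dt=\sum_{j\geq0}\Big((2\mu+\tfrac52)y_j^2-\tfrac52\mu y_jv_j+\mu(\mu-\tfrac32)v_j^2\Big).
\]
For $j\geq1$ the summand is a quadratic form in $(\sqrt{\mu}\,y_j,\mu v_j)$ with bounded coefficients, positive diagonal and determinant $2-\frac{33}{16\mu}-\frac{15}{4\mu^2}\geq\frac1{32}$. Hence
\begin{equation}\label{inner}
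\int_{I_s}q\,dt\geq c\int_{I_s}(y^2+f^2)dt,\qquad s<0 .
\end{equation}

Step 3. Let $s>0$. Put $L=1+\kappa$ and $w=1-\kappa$, so that $\beta=\frac14-\frac32w$ and $\nu=\frac32w$. Write $F=F_0+F_1$ with $F_1=E(1-t)/L$. Then $F_0$ vanishes at both ends of $I_s$, and integration by parts gives
\begin{equation}\label{expand}
\begin{split}
\int_{I_s}q\,dt+2EY=\frac{E^2}{L}+\int_{I_s}\Big(&2(1-t^2)y_t^2+2(F_0+\beta F-F_1)y_t\\
&+\frac52y^2+\frac{4E}{L}y+(F_0)_t^2-\frac{\nu F^2}{1-t^2}\Big)dt .
\end{split}
\end{equation}
The positive function $\psi=(1-t)(t+\kappa)$ satisfies $-\psi''=2$ and $\psi\leq\frac L2(1-t^2)$ on $I_s$. Therefore
\[
\int_{I_s}(F_0)_t^2\,dt\geq2\int_{I_s}\frac{F_0^2}{\psi}\,dt\geq\frac4L\int_{I_s}\frac{F_0^2}{1-t^2}\,dt .
\]
We also have $\frac52y^2+\frac{4E}Ly\geq\frac1{26}y^2-\frac{13E^2}{8L^2}$. Completing the square in $y_t$ in (\ref{expand}), we get
\begin{equation}\label{reduced}
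\int_{I_s}q\,dt+2EY\geq\frac1{26}\int_{I_s}y^2dt-\frac{5E^2}{8L}+\int_{I_s}\frac{\alpha_1F_0^2-2\alpha_2F_0F_1-\alpha_3F_1^2}{1-t^2}\,dt,
\end{equation}
where $\alpha_1=\frac4L-\nu-\frac12(1+\beta)^2$, $\alpha_2=\nu-\frac12(1-\beta^2)$ and $\alpha_3=\nu+\frac12(1-\beta)^2$. Explicitly,
\begin{gather*}
32\alpha_1=39+36w+\frac{4w(2-3w)^2}{2-w},\\
32\alpha_2=-15+36w+36w^2,\qquad32\alpha_3=9+84w+36w^2 .
\end{gather*}
For $0\leq w\leq1$ we have
\[
(39+36w)(7-32w+72w^2)-(32\alpha_2)^2=48+84w+1440w^2-1296w^4>0,
\]
and consequently
\[
\alpha_3+\frac{\alpha_2^2}{\alpha_1}\leq\frac{16+52w+108w^2}{32}=2\beta\kappa+\frac{w(41+3w)}{8}.
\]
Next, $\int_{-\kappa}^1\frac{1-t}{1+t}\,dt\leq\frac{1+\kappa}{2(1-\kappa)}$, as one sees by comparing the values at $\kappa=0$ and the derivatives in $\kappa$. Thus
\[
\int_{I_s}\frac{F_1^2}{1-t^2}\,dt\leq\frac{E^2}{2(1-\kappa^2)} .
\]
We minimize the last integrand in (\ref{reduced}) with respect to $F_0$ and use these two bounds. Since $1-\kappa^2=wL$, the result is
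\[
\int_{I_s}q\,dt+2EY\geq\frac1{26}\int_{I_s}y^2dt-\Big(\frac{54-3\kappa}{16L}+\frac{\beta\kappa}{1-\kappa^2}\Big)E^2 .
\]
Together with (\ref{b}) this yields
\[
\int_{I_s}q\,dt+b\geq\frac1{26}\int_{I_s}y^2dt+\frac{\kappa(1+3\kappa^2)}{2}V^2+\frac74VE+\Big(\frac2{\kappa}-\frac{54-3\kappa}{16L}\Big)E^2 .
\]
The last three terms are a quadratic form in $(\sqrt{\kappa}\,V,E/\sqrt{\kappa})$ whose coefficients are continuous for $0\leq\kappa\leq1$. Its determinant is $3/(64L)$ times
\[
5-31\kappa+66\kappa^2-44\kappa^3+6\kappa^4=(1-\kappa)(5-26\kappa+36\kappa^2)+4\kappa^2(1-\kappa)^2+2\kappa^4 ,
\]
which is positive on $[0,1]$ because $26^2<4\cdot5\cdot36$. We conclude that
\begin{equation}\label{outer}
\int_{I_s}q\,dt+b\geq c\Big(\int_{I_s}y^2dt+\kappa V^2\Big),\qquad s>0 .
\end{equation}

Step 4. By (\ref{split}), (\ref{inner}) and (\ref{outer}),
\[
\int_{\R}\int_{I_s}v_s^2\,dt\,ds+\int_{-\infty}^0\int_{-1}^1v_{\theta}^2\,dt\,ds+\int_{-1}^0v(-\log|t|,t)^2dt\leq CQ_{\delta}[u].
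\]
By integration in $s$, the first and third terms control the squared $L^2$ norm of $v$ on $]-1,0[\,\times\,]-1,-\frac12[$. The second term and the Poincar\'e inequality on the sphere extend this control to $]-1,0[\,\times\,]-1,1[$. A further integration in $s$ extends it to $\{|s|<s_0,\ t\in I_s\}$ for any $s_0$, with a constant depending on $s_0$. This proves (\ref{local}). \hfill$\Box$

We next remove the symmetry assumption. For odd axial functions we use the fact that the Green function becomes nonnegative after averaging over rotations.

\begin{lem}\label{lem:all}
Inequality {\rm (\ref{local})} holds, possibly with a smaller $c_S>0$, for all $u\in C^{\infty}_c(\Omega_*)$.
\end{lem}
{\em Proof.} We may enlarge $S$ so that $1_S$ is even and axial. Decompose $u$ into an even axial part, an odd axial part, and a part whose average over the rotations about the $x_3$-axis is zero. The decomposition is orthogonal for both sides of (\ref{local}), so we treat the parts separately. The first is covered by Lemma \ref{lem:even}. The third has mean zero on all spheres centred at $a_+$ or $a_-$, and Lemma \ref{lem:one}\,(i) gives for it
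\[
\int|\Delta u|^2dx\geq\frac{25}{32}\int(r_+^{-4}+r_-^{-4})u^2dx\geq\frac{25}{32}\int\frac{u^2}{\delta^4}\,dx .
\]
This suffices, since $25/32>9/16$.

It remains to consider odd axial functions. Put $\xi=(r_++r_-)/2\geq1$ and $\eta=(r_--r_+)/2\in[-1,1]$, so that $x_3=\xi\eta$ and $|x|^2=\xi^2+\eta^2-1$. With primes referring to a second point $x'$, define
\[
8\pi G(x,x')=\xi+\xi'-1-\eta\eta'-|x-x'| .
\]
The average of $|x-x'|^2$ over the rotations of $x'$ is $|x|^2+|x'|^2-2x_3x_3'$, and
\begin{eqnarray*}
\lefteqn{(\xi+\xi'-1-\eta\eta')^2-\big(|x|^2+|x'|^2-2x_3x_3'\big)}\\
&&\qquad=2(1+\eta\eta')(\xi-1)(\xi'-1)+(1-\eta^2)(1-\eta'^2)\geq0 .
\end{eqnarray*}
By the Cauchy--Schwarz inequality, the average of $G(x,x')$ over the rotations of $x'$ is therefore nonnegative.

Let $g$ be bounded with compact support in $\Omega_*$. Set
\[
\phi_g(x)=\int G(x,x')g(x')dx',\qquad{\cal E}(g)=\int g\phi_g\,dx .
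\]
Since $-|x|/8\pi$ is a fundamental solution of $\Delta^2$, we have $\Delta^2\phi_g=g$ in $\Omega_*$. Since $G(a_{\pm},x')=0$, we have $|\nabla^k\phi_g|=O(\delta^{1-k})$ near the poles for $k=0,1,2$. At infinity $|\nabla^k\phi_g|=O(|x|^{-k})$. Cutting off near the poles and near infinity and then mollifying, we obtain $\phi^{(i)}\in C^{\infty}_c(\Omega_*)$ such that $\phi^{(i)}\to\phi_g$ locally uniformly in $\Omega_*$ and $\Delta\phi^{(i)}\to\Delta\phi_g$ in $L^2$. It follows that
\begin{equation}\label{dual}
{\cal E}(g)=\int|\Delta\phi_g|^2dx,\qquad\Big(\int gu\,dx\Big)^2\leq{\cal E}(g)\int|\Delta u|^2dx
\end{equation}
for all $u\in C^{\infty}_c(\Omega_*)$.

Let $W=\frac9{16}\delta^{-4}+c_S1_S$, with $c_S$ as in Lemma \ref{lem:even}. If $g$ is even and axial, the $\phi^{(i)}$ can be chosen even and axial. Lemma \ref{lem:even} and Fatou's lemma then give $\int W\phi_g^2dx\leq{\cal E}(g)$. Since ${\cal E}(g)^2\leq\int W\phi_g^2dx\int g^2W^{-1}dx$, we deduce that ${\cal E}(g)\leq\int g^2W^{-1}dx$.

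Now let $u$ be odd and axial. Then $W|u|$ is even and axial, and the sign of the averaged kernel gives
\[
{\cal E}(Wu)\leq{\cal E}(W|u|)\leq\int Wu^2dx .
\]
Taking $g=Wu$ in (\ref{dual}) we get $\int Wu^2dx\leq\int|\Delta u|^2dx$, which is (\ref{local}). \hfill$\Box$

\begin{thm}[Two poles]\label{thm:two}
There exists $c>0$ such that
\[
\int_{\R^3}|\Delta u|^2dx\geq\frac9{16}\int_{\R^3}\frac{u^2}{\delta^4}\,dx+c\int_{\R^3}X^2(\delta)N_{\delta}[u]\,dx
\]
for all $u\in C^{\infty}_c(\Omega_*)$.
\end{thm}
{\em Proof.} For $|x|\geq2$ we have $\delta^{-4}\leq|x|^{-4}(1+C/|x|)$, and $1/|x|=o(X^2(|x|))$ at infinity. Hence Lemma \ref{lem:one}\,(ii), with $\rho=1$, proves the assertion for functions supported in $\{|x|>\rho_0\}$, where $\rho_0$ is a large absolute constant. The same lemma proves it for functions supported in $\{r_+<1/2\}$ or in $\{r_-<1/2\}$.

Fix a smooth partition $\chi_{\infty}^2+\chi_+^2+\chi_-^2+\chi_0^2=1$, where the first three functions are supported in these three sets and $\chi_0\in C^{\infty}_c(\Omega_*)$. Apply the known cases to $\chi_{\infty}u$ and $\chi_{\pm}u$, and keep the term $\int|\Delta(\chi_0u)|^2dx$. By (\ref{ims}) we obtain
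\[
Q_{\delta}[u]\geq c\int X^2(\delta)N_{\delta}[u]\,dx-C\int_{S_0}\big(|u\Delta u|+|\nabla u|^2+u^2\big)dx
\]
with a fixed compact set $S_0\subset\Omega_*$. Let $S\subset\Omega_*$ be a fixed compact neighbourhood of $S_0$. Integration by parts gives $\int_{S_0}|\nabla u|^2dx\leq C\int_S(|u\Delta u|+u^2)dx$. By Young's inequality it follows that
\[
Q_{\delta}[u]\geq c\int X^2(\delta)N_{\delta}[u]\,dx-C\int_Su^2dx ,
\]
and Lemma \ref{lem:all} bounds the last integral by $CQ_{\delta}[u]$. \hfill$\Box$

\section{Domains with large Rellich constant}

We first construct a discrete subset of a cube which accumulates on the faces and for which an analogue of Theorem \ref{thm:two} holds. The building block is an inequality without boundary conditions.

\begin{lem}\label{lem:cube}
Let $P=[-1,1]^3$ and $\delta=\min\{|x|,1\}$. If $u\in C^{\infty}(P)$ vanishes near $0$, then
\begin{equation}\label{cube}
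\int_P\Big(|\Delta u|^2+\Delta(u^2)-\frac9{16}\frac{u^2}{\delta^4}\Big)dx\geq c\int_PX^2(\delta)N_{\delta}[u]\,dx .
\end{equation}
\end{lem}
{\em Proof.} Let $B$ be the unit ball and let
\[
J[u]=\int_B\Big(|\Delta u|^2-\frac9{16}\frac{u^2}{r^4}\Big)dx+2\int_{\partial B}uu_r\,dS
\]
be its contribution to the left-hand side. We denote by $u_j$ the component of $u|_{\partial B}$ in the spherical harmonics of degree $j$, by $\|u_j\|$ its norm in $L^2(\partial B)$, and by $h$ the harmonic extension of $u|_{\partial B}$ to $B$.

Step 1. We claim that
\begin{equation}\label{ball}
J[u]\geq\frac{13}8\|u_0\|^2+\sum_{j\geq1}j\|u_j\|^2 .
\end{equation}
It is enough to take $u=r^{1/2}v(s)\Phi$ as in (\ref{mode}). With $a=v(0)$ and $b=v'(0)$,
\[
J[u]=\int_{-\infty}^0\big(v''^2+(\tfrac52+2\mu)v'^2+\mu(\mu-\tfrac32)v^2\big)ds+2b^2+(2\gamma+2)ab+(2\gamma+1)a^2 .
\]
If $j=0$, the integral is at least $\int3v'v''ds=\frac32b^2$. Hence $J[u]\geq\frac72b^2+\frac72ab+\frac52a^2\geq\frac{13}8a^2$.

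If $j=1$, we use the identity
\[
\int_{-\infty}^0(v''-kv'+v)^2ds=\int_{-\infty}^0\big(v''^2+(k^2-2)v'^2+v^2\big)ds-kb^2+2ab-ka^2
\]
with $k=29/10$, for which $k^2-2<13/2$. It gives $J[u]\geq\frac{49}{10}b^2-\frac52ab+\frac75a^2\geq a^2$.

If $j\geq2$, put $Z=\int_B|\Delta u|^2dx$ and note that $h=ar^j\Phi$. Applying (\ref{mode}) to $u-h$, which vanishes on $\partial B$, we get $\int_B(u-h)^2r^{-4}dx\leq Z/\gamma^2\leq Z/25$. Also $\int_Bh^2r^{-4}dx\leq a^2/3$ and $\int_Bh^2dx\leq a^2/7$. Hence
\[
\frac9{16}\int_B\frac{u^2}{r^4}\,dx\leq\frac38a^2+\frac Z2,
\]
while by Green's formula
\[
2\int_{\partial B}uu_r\,dS=2ja^2+2\int_Bh\Delta u\,dx\geq\Big(2j-\frac27\Big)a^2-\frac Z2 .
\]
Thus $J[u]\geq(2j-1)a^2$, and (\ref{ball}) is proved.

Step 2. Let $\chi$ be a smooth radial function with $\chi=0$ for $r<1/4$ and $\chi=1$ for $r>1/2$. Since $h$ is harmonic, (\ref{ball}) gives
\[
J[\chi h]+\int_BN_r[\chi h]\,dx\leq C\sum_{j\geq0}(1+j)\|u_j\|^2\leq CJ[u].
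\]
The quadratic form $J$ is nonnegative, so $J[u-\chi h]\leq2J[u]+2J[\chi h]\leq CJ[u]$. Applying Lemma \ref{lem:one}\,(ii) to $u-\chi h$ we obtain
\begin{equation}\label{ballrem}
\int_BX^2(r)N_r[u]\,dx\leq CJ[u].
\end{equation}

Step 3. We claim that every $g\in W^{1,2}(P)$, with mean $\bar g$ on $\partial B$, satisfies
\begin{equation}\label{poinc}
\int_Pg^2dx\leq16\bar g^2+\frac5{\pi^2}\int_P|\nabla g|^2dx .
\end{equation}
By orthogonality we may assume that $g$ is even or odd in each variable. If it is odd in some variable, (\ref{poinc}) follows from the Poincar\'e inequality on $P$, whose constant is $4/\pi^2$. Otherwise $g$ extends to a periodic function $g=\sum_{k\in{\mathbb Z}^3}g_ke^{i\pi k\cdot x}$ in $W^{1,2}_{loc}(\R^3)$, and
\[
8|\bar g-g_0|^2=8\Big|\sum_{|k|>1}g_k\frac{\sin\pi|k|}{\pi|k|}\Big|^2\leq\frac1{\pi^4}\Big(\sum_{|k|>1}\frac1{|k|^4}\Big)\int_P|\nabla g|^2dx .
\]
Grouping the $k$ according to $j=\max_i|k_i|$ we find
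\[
\sum_{|k|>1}\frac1{|k|^4}\leq\frac{12}4+\frac89+\sum_{j\geq2}\frac{24j^2+2}{j^4}<19.6<2\pi^2 .
\]
Hence $8g_0^2\leq16\bar g^2+4\pi^{-2}\int_P|\nabla g|^2dx$. Since $\int_Pg^2dx\leq8g_0^2+\pi^{-2}\int_P|\nabla g|^2dx$, the claim follows.

Step 4. We apply (\ref{poinc}) to the function equal to $h$ in $B$ and to $u$ in $P\setminus B$. We have $\int_Bh^2dx\geq\frac13\|u_0\|^2$ and $\int_B|\nabla h|^2dx=\sum j\|u_j\|^2$. Using (\ref{ball}) we get
\begin{eqnarray}
\int_{P\setminus B}u^2dx&\leq&\Big(\frac4{\pi}-\frac13\Big)\|u_0\|^2+\frac5{\pi^2}\Big(\sum_{j\geq1}j\|u_j\|^2+\int_{P\setminus B}|\nabla u|^2dx\Big)\nonumber\\
&\leq&\frac35\Big(J[u]+\int_{P\setminus B}|\nabla u|^2dx\Big).\label{corner}
\end{eqnarray}
The left-hand side of (\ref{cube}) equals
\[
J[u]+\int_{P\setminus B}\Big((\Delta u+u)^2+2|\nabla u|^2-\frac{25}{16}u^2\Big)dx ,
\]
and by (\ref{corner}) this is at least $\frac1{16}J[u]+\int_{P\setminus B}((\Delta u+u)^2+|\nabla u|^2)dx$. Now (\ref{cube}) follows from (\ref{ballrem}) and (\ref{corner}). \hfill$\Box$

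Let $k_0\geq4$ be an integer. Define $\ell_{k_0}=1$ and
\[
\rho_k=\ell_k/k^2,\qquad\ell_{k+1}=\ell_k+2\rho_k,\qquad k\geq k_0 .
\]
The $\ell_k$ increase to a finite limit $\ell$, and $1-2/k_0\leq\rho_{k+1}/\rho_k\leq1$. We tile $[-1,1]^3$ by cubes of side $2\rho_{k_0}$, and each shell $[-\ell_{k+1},\ell_{k+1}]^3\setminus\,]-\ell_k,\ell_k[^3$ by one layer of cubes of side $2\rho_k$. This gives a locally finite tiling of $D=\,]-\ell,\ell[^3$. We denote by $a_P$ and $2\rho_P$ the centre and the side of a tile $P$, and by $\Gamma$ the set of all centres. Finally we put
\[
\delta_0=\dist(\cdot,\Gamma\cup\partial D),\qquad X_0(x)=X\big(\min\{|x-a_P|/\rho_P,1\}\big)\quad\mbox{for }x\in P .
\]

\begin{corol}\label{cor:lattice}
If $k_0$ is large enough, then
\[
Q_{\delta_0}[u]\geq c\int_DX_0^2N_{\delta_0}[u]\,dx,\quad\mbox{for all }u\in C^{\infty}_c(D\setminus\Gamma).
\]
\end{corol}
{\em Proof.} Let $\delta=\min\{|x-a_P|,\rho_P\}$ on $P$. We rescale Lemma \ref{lem:cube} and sum over the tiles:
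\begin{equation}\label{sum}
Q_{\delta}[u]+\sum_P\rho_P^{-2}\int_P\Delta(u^2)dx\geq c\int_DX_0^2N_{\delta}[u]\,dx .
\end{equation}
Let $\psi_P$ be a smooth partition of unity subordinate to the tiles dilated by $3/2$ about their centres, with $|\Delta\psi_P|\leq C\rho_P^{-2}$. The dilated tiles have bounded overlap, and the sides of two which meet have ratio $1+O(1/k_0)$. Hence $\tau=\sum_P\rho_P^{-2}\psi_P$ satisfies $|\rho_P^2\tau-1|+\rho_P^4|\Delta\tau|\leq C/k_0$ on $P$. Since $\int\tau\Delta(u^2)dx=\int u^2\Delta\tau\,dx$, the modulus of the sum in (\ref{sum}) is at most
\[
\frac C{k_0}\sum_P\int_P\Big(\frac{|u\Delta u|+|\nabla u|^2}{\rho_P^2}+\frac{u^2}{\rho_P^4}\Big)dx\leq\frac C{k_0}\int_DX_0^2N_{\delta}[u]\,dx .
\]
Here we used that $\delta/\rho_P\leq X_0$ on $P$.

It remains to replace $\delta$ by $\delta_0$. A point of $P$ is at distance at least $\rho_{P'}$ from the centre of any other tile $P'$, and at least $\rho_P$ from everything beyond the next shell. So it is at distance at least $(1-2/k_0)\rho_P$ from $(\Gamma\cup\partial D)\setminus\{a_P\}$. Thus $(1-2/k_0)\delta\leq\delta_0\leq\sqrt3\,\delta$, and $\delta_0=\delta$ where $|x-a_P|\leq\rho_P/2$. It follows that $\delta_0^{-4}\leq(1+CX_0^2/k_0)\delta^{-4}$. For large $k_0$ both errors are absorbed by the right-hand side of (\ref{sum}). \hfill$\Box$

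We fix such a $k_0$ and replace each point of $\Gamma$ by a Cantor set. Let $T\geq3$, $\sigma=e^{-T}$ and $e_3=(0,0,1)$. The balls of generation zero are the open balls $B(a_P,\rho_P)$. Each ball $B(a,\rho)$ has two children in the next generation, namely $B(a\pm\sigma\rho e_3,\sigma\rho)$. Balls of the same generation are disjoint. Let $K$ be the set of points which belong to the closure of some ball in every generation, and let
\[
\Omega^T=D\setminus K .
\]
The set $K$ is relatively closed in $D$ and lies in a countable union of lines, so $\Omega^T$ is a bounded domain. For every ball $B=B(a,\rho)$ of the construction,
\begin{equation}\label{cluster}
\emptyset\neq K\cap B\subset\overline{B(a,2\sigma\rho)} .
\end{equation}

\begin{thm}\label{thm:three}
There exist $c,C>0$ such that, for all sufficiently large $T$,
\[
\frac9{16}+\frac c{T^2}\leq R(\Omega^T)\leq\frac9{16}+\frac C{T^2}.
\]
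\end{thm}
{\em Proof.} Write $d=d_{\Omega^T}$. Let $\varepsilon>0$ be small. The constants $c,C$ below depend neither on $\varepsilon$ nor on $T$.

Step 1. We construct a partition of unity. For each ball $B=B(a,\rho)$ let $A_B=\{2\sigma\rho<|x-a|<\rho\}$. These annuli are pairwise disjoint. On $A_B$ we set
\[
r=|x-a|,\qquad s=\log(\rho/r),\qquad m=\min\{s,T-s\},
\]
and outside the annuli we set $m=0$. Let $Z=(1+m)^{-1}$, so that $Z\geq1/T$.

Since $\int^{\infty}dt/(1+t)=\infty$, there exist $M=M(\varepsilon)$ and a smooth function $\vartheta:[0,\infty[\,\to[0,\pi/2]$ such that
\[
\vartheta=0\ \mbox{ on }[0,1/\varepsilon],\qquad\vartheta=\frac{\pi}2\ \mbox{ on }[M,\infty[,\qquad|\vartheta'(t)|+|\vartheta''(t)|\leq\frac{\varepsilon}{1+t}.
\]
Assume $T>2M$. Then $\vartheta(m)$ is smooth in $\Omega^T$. Let $\chi_B=\sin\vartheta(m)$ on $A_B$ and $\chi_B=0$ elsewhere. The function $\cos\vartheta(m)$ vanishes near the middle spheres $\{s=T/2\}$ of the annuli, and these spheres cut $\Omega^T$ into pieces. One piece lies outside all of them. Each of the others lies inside the middle sphere of a ball $B$ and outside those of its two children. Let $\zeta_0$ and $\zeta_B$ be the restrictions of $\cos\vartheta(m)$ to these pieces, extended by zero.

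The functions $\zeta_0,\zeta_B,\chi_B$ form a locally finite family $\{\chi\}$ of smooth functions on $\Omega^T$ with $\sum\chi^2=1$. By (\ref{cluster}) we have $d\leq2r$ on $A_B$. Hence
\[
\sum_{\chi}\big(d^2|\nabla\chi|^2+d^4|\Delta\chi|^2\big)\leq C\varepsilon^2Z^2 ,
\]
and (\ref{ims}) gives, for $u\in C^{\infty}_c(\Omega^T)$,
\begin{equation}\label{imsbound}
\Big|\sum_{\chi}|\Delta(\chi u)|^2-|\Delta u|^2\Big|\leq C\varepsilon^2Z^2N_d[u].
\end{equation}

Step 2. To each member $\chi$ of the family we attach a model distance $\delta$. For $\chi_B$ it is $r$, for $\zeta_B$ it is the distance to the centres of the two children of $B$, and for $\zeta_0$ it is $\delta_0$. We claim that
\begin{equation}\label{model}
Q_{\delta}[\chi u]\geq c\int Z^2N_{\delta}[\chi u]\,dx .
\end{equation}
For $\chi_B$ we apply Lemma \ref{lem:one}\,(ii) in $\{r<\rho\}$ and in $\{r>\sigma\rho\}$. The two weights are $(1+s)^{-2}$ and $(1+T-s)^{-2}$, and their average is at least $Z^2/2$.

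For $\zeta_B$ we use Theorem \ref{thm:two}, rescaled by $\sigma\rho$. We need $X(\delta/(\sigma\rho))\geq cZ$ where $\zeta_B\neq0$. Inside the children $X(\delta/(\sigma\rho))=Z$. In $A_B$ we have $r/2\leq\delta\leq2r$ and $m=\log(r/(\sigma\rho))$. At the remaining points $1\leq\delta/(\sigma\rho)\leq3$.

For $\zeta_0$ we use Corollary \ref{cor:lattice} and note that $X_0=Z$ where $\zeta_0\neq0$.

Step 3. We claim that if $\varepsilon$ is small and $T\geq T_0(\varepsilon)$, then
\begin{equation}\label{compare}
|d-\delta|\leq\varepsilon Z^2\delta\qquad\mbox{where }\chi\neq0 .
\end{equation}
Where $\chi_B\neq0$ or $\zeta_B\neq0$ we have $|x-a|\leq\rho/4$, so $d=\dist(x,K\cap B)$ by (\ref{cluster}).

Where $\chi_B\neq0$ we have $m\geq1/\varepsilon$, and (\ref{cluster}) gives $|d-r|\leq2\sigma\rho\leq2e^{-m}r\leq\varepsilon Z^2r$.

Where $\zeta_B\neq0$, each child $B'=B(a',\rho')$ satisfies $|x-a'|\geq e^{-M}\rho'$. Hence, by (\ref{cluster}),
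\[
\big|\dist(x,K\cap B')-|x-a'|\big|\leq2\sigma\rho'\leq2\sigma e^M|x-a'| .
\]
Where $\zeta_0\neq0$ the same holds for every ball $B'$ of generation zero. In both cases $|d-\delta|\leq2e^{M-T}\delta$ and $Z\geq1/(1+M)$, which gives (\ref{compare}) for large $T$.

Step 4. By (\ref{model}) and (\ref{compare}), $Q_d[\chi u]\geq(c-C\varepsilon)\int Z^2N_d[\chi u]\,dx$. Summing over $\chi$ and using (\ref{imsbound}) on both sides, we obtain for small $\varepsilon$
\[
Q_d[u]\geq(c-C\varepsilon)\int Z^2N_d[u]\,dx .
\]
We fix $\varepsilon$ so small that $c-C\varepsilon>0$. Since $Z\geq1/T$ and $N_d[u]\geq u^2/d^4$, the lower bound follows for $T\geq T_0(\varepsilon)$.

For the upper bound take $u=r^{1/2}\varphi(s/T)$ in one annulus, with a fixed nonzero $\varphi\in C^{\infty}_c(]\frac13,\frac23[)$. By (\ref{mode}), $\int|\Delta u|^2dx\leq(\frac9{16}+CT^{-2})\int u^2r^{-4}dx$. By (\ref{cluster}), $d\leq(1+2e^{-T/3})r$ on the support of $u$. \hfill$\Box$

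To pass to higher dimensions we rotate this domain about a distant axis, as is done for the Koch snowflake in \cite{yess}. The Rayleigh quotients are then compared by a change of variables; cf.\ \cite[Proposition 1]{BL} for the Hardy constant.

\begin{thm}\label{thm:all}
There exists $\varepsilon_0>0$ such that for every $n\geq3$ there is a bounded domain $\Omega_n\subset\R^n$ with $R(\Omega_n)\geq\frac9{16}+\varepsilon_0$.
\end{thm}
{\em Proof.} By Theorem \ref{thm:three} we can fix $\Omega_3=\Omega^T\subset\,]-\ell,\ell[^3$ with $R(\Omega_3)=\frac9{16}+2\varepsilon_0$ and $\varepsilon_0>0$. Let $n\geq4$ and $A>\ell$. For $x=(x',x'')\in\R^2\times\R^{n-2}$ put $\Pi(x)=(x',|x''|-A)$, and let $\Omega_n=\Pi^{-1}(\Omega_3)$. This bounded open set is homeomorphic to $\Omega_3\times{\mathbb S}^{n-3}$, hence connected. Since $\Pi$ is $1$-Lipschitz, $d_{\Omega_n}\geq d_{\Omega_3}\circ\Pi$.

Let $u\in C^{\infty}_c(\Omega_n)$ and $\omega\in{\mathbb S}^{n-3}$. The function $u_{\omega}(x',t)=u(x',(A+t)\omega)$, $|t|<\ell$, belongs to $C^{\infty}_c(\Omega_3)$. It is a restriction of $u$ to a three-dimensional plane, so $|\nabla^2u_{\omega}|\leq|\nabla^2u|$ at corresponding points. Since $dx=(A+t)^{n-3}dx'\,dt\,d\omega$, we get
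\begin{eqnarray*}
\int_{\Omega_n}|\Delta u|^2dx&\geq&(A-\ell)^{n-3}\int_{{\mathbb S}^{n-3}}\int_{\Omega_3}|\nabla^2u_{\omega}|^2dx'\,dt\,d\omega\\
&\geq&\Big(\frac{A-\ell}{A+\ell}\Big)^{n-3}R(\Omega_3)\int_{\Omega_n}\frac{u^2}{d_{\Omega_n}^4}\,dx .
\end{eqnarray*}
The assertion follows by taking $A$ large. \hfill$\Box$

\begin{rem}
Let $R_n^*$ be the supremum of $R(\Omega)$ over all bounded domains in $\R^n$. We have shown that $9/16+\varepsilon_0\leq R_n^*\leq1$ for $n\geq3$; the exact value is not determined here. By Proposition \ref{prop:upper}, a bounded domain with $R(\Omega)>9/16$ must have $H(\Omega)<1/4$. For $n=2$ we only obtain $9/16\leq R_2^*\leq1$. Our construction does not carry over to the plane, because it uses very long annuli and $R(\R^2\setminus\{0\})=0$.
\end{rem}

\end{document}
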